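\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\Amax}{\mathcal{A}_{\rm max}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf A short construction of the dynamics\\ for QCD on an infinite lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
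\maketitle

\begin{abstract}
We give a short proof of the theorem of Grundling and Rudolph that the local time evolutions
of Hamiltonian lattice QCD converge, pointwise in norm and uniformly on bounded time intervals,
to a one-parameter automorphism group. The interacting and the free evolution of a local operator
differ by a unitary which is driven by the evolved interaction terms next to that operator.
Comparing this unitary for two finite sublattices proves convergence by a single induction,
for all times at once and with an explicit rate. No commutator estimate, series expansion or path
count is needed. As supplements we recover strong continuity on the field algebra and the
existence of gauge invariant regular ground states.
\end{abstract}

\section{Introduction}

In \cite{GR}, Grundling and Rudolph constructed the time evolution of Hamiltonian QCD on the lattice
$\Z^3$, starting from the finite lattice model of \cite{KS,KR}. Their main theorem
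(\cite[Theorem~3.2]{GR}) concerns the C*-algebra $\Amax$ generated by all bounded operators
localized in finite sublattices. It states that the evolutions $\alpha^S_t$ of the finite sublattices
$S$ converge on $\Amax$ to an automorphism group. The model contains fermions, and its electric
energies are unbounded, so that $t\mapsto\alpha^S_t(A)$ need not even be norm continuous.
The purpose of this paper is to prove that theorem in a simpler way.

There are two established routes to results of this kind.
\begin{itemize}
\item
The route taken in \cite{GR}, following Nachtergaele, Sims and their collaborators
(cf.~\cite{NSSSZ,NS}), goes through a Lieb--Robinson bound \cite{LR}. One derives an integral
inequality for commutators, using the Jacobi identity and a norm estimate for an inhomogeneous
operator differential equation. One iterates it and counts chains of interaction terms. A separate
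Duhamel argument, with a sum over the boundary of the sublattice, then turns the commutator bound
into a Cauchy estimate. For bounded generators, parts of this scheme have recently been reworked.
In \cite{BLPS} a resolvent estimate replaces the counting. In \cite{RWW} the bound comes from an
expansion in self-avoiding paths, which is then combined with Duhamel's formula to take the limit.
\item
The older route, due to Robinson \cite{Ro}, expands the evolution in multiple commutators.
Buchholz \cite{Bu} carried it out in the interaction picture for oscillator lattices, and this is
the simplest earlier argument known to us which allows unbounded on-site terms. Here one has to set up the
Dyson series and keep track of the number and the supports of its terms. The resulting bound is summable
only for short times, so a further step is needed to reach all times.
\end{itemize}

Our strategy is to estimate the difference $\alpha^S_t-\alpha^{S'}_t$ in terms of itself.
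Let $A$ be localized in $R$, and let $V_R$ be the sum of the interaction terms touching $R$.
Then $\alpha^S_t(A)$ is obtained from the freely evolved $A$ by conjugating with a unitary whose
generator is the bounded operator $\alpha^S_t(V_R)$. So if two evolutions nearly agree on the
summands of $V_R$, they nearly agree on $A$, and one gains an integration in time.
These summands are again local operators, which closes an induction.

The ingredients have precedents. Singling out the terms which touch $R$, and gaining a
factorial from repeated integration, are ideas from the proofs of Lieb--Robinson bounds, and
on-site terms are removed by interaction picture unitaries in \cite{NS}.
Local unitaries driven by the nearby terms of the Hamiltonian are the basis of Slagle's
``gauge picture'' \cite{Sl}. Iterating an inequality for the difference of two solutions is the
usual method for infinite classical systems (cf.~\cite{La,LLL,BM}). What we add is the observation
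that this classical method, applied to such unitaries, gives the quantum thermodynamic limit
directly. We have not seen the limit obtained in this way before.

The model is recalled in Sect.~\ref{Kin} and its local dynamics in Sect.~\ref{Loc}.
The main theorem is proved in Sect.~\ref{Glob}. Its complete proof consists of Lemma~\ref{cocycle} and the
argument following Theorem~\ref{main}, and it takes from \cite{GR} only the definition of the model.
The remaining parts are supplements: Sect.~\ref{Cont} treats continuity in time, and
Sect.~\ref{Gauge} gauge transformations and ground states.

\section{The Kinematics of the Model}
\label{Kin}

We use the setting of \cite{GR}, with the following notation.
\begin{itemize}
\item
$\Lambda^0=\Z^3$ is the set of sites, $\Lambda^1$ the set of nearest neighbour links
$\ell=(x_\ell,y_\ell)$, and $\Lambda^2$ the set of plaquettes. Each link and plaquette occurs once,
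with a fixed orientation.
\item
$\cS$ is the set of nonempty finite connected subgraphs of $(\Lambda^0,\Lambda^1)$, directed by
inclusion. For $S\in\cS$ we write $\Lambda^0_S,\Lambda^1_S$ for its sites and links, and $|S|$ for
the number of its sites. Limits $S\nearrow\Z^3$ are taken along the net $\cS$. They then also
hold, with the same value, along every increasing sequence which exhausts the lattice.
\item
A \emph{cell} $q$ is a link or a plaquette, regarded as an element of $\cS$, so $|q|\leq4$.
We write $q\sim R$ if $q$ and $R$ have a common site. Every site lies in $6$ links and $12$
plaquettes, hence there are at most $18|R|$ cells $q\sim R$.
\item
$R^{(1)}\in\cS$ is the union of $R$ with all cells $q\sim R$. Applying this operation $n$ times
gives $R^{(n)}$, where $R^{(0)}=R$.
\end{itemize}

Let $G$ be a compact connected Lie group acting unitarily on the colour space $\C^k$, and let
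${\bf V}={\bf W}\otimes\C^k$, where the finite dimensional space ${\bf W}$ carries the spinor indices.
The Hilbert space of the model is
\[
\cH:=\cH_{\rm Fock}\otimes\bigotimes_{\ell\in\Lambda^1}L^2(G).
\]
Here $\cH_{\rm Fock}$ is the fermionic Fock space over $\ell^2(\Lambda^0,{\bf V})$, with annihilation
operators $\psi(f)$, and the infinite tensor product refers to the constant unit vector in $L^2(G)$.
Let $\gF_S$ be the full matrix algebra generated by the $\psi(f)$ and $\psi(f)^*$ with $f$ supported in
$\Lambda^0_S$. Define
\[
\cB_S:=\gF_S\otimes\cB\Big(\bigotimes_{\ell\in\Lambda^1_S}L^2(G)\Big)\otimes\un,
\qquad
\Amax:=\overline{\bigcup_{S\in\cS}\cB_S}^{\,\|\cdot\|}\subset\cB(\cH).
\]
The local field algebra $\gA_S\subset\cB_S$ is obtained by allowing only compact operators in the
middle factor.

The Fock space of a direct sum is the tensor product of the Fock spaces of the summands, with
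$\psi(f\oplus f')=\psi(f)\otimes\un+(-1)^N\otimes\psi(f')$, where $N$ is the number operator.
Separating the sites and links of $R\in\cS$ from all others therefore gives
\begin{equation}
\label{factor}
\cH=\cH_R\otimes\cH_R^c,\qquad \cB_R=\cB(\cH_R)\otimes\un,\qquad \gA_R=\cK(\cH_R)\otimes\un .
\end{equation}
Operators on links not in $R$ act on $\cH_R^c$ alone. So do \emph{even} polynomials in the Fermi
fields at sites not in $R$, because the factors $(-1)^N$ cancel.

\section{Dynamics}

The Hamiltonian is built from the free terms
\[
H_\ell:=\tfrac a2\,E_{ij}(\ell)E_{ji}(\ell),\qquad H_x:=ma^3\,\bar\psi_{jn}(x)\psi_{jn}(x),
\]
and from one interaction term for each cell:
\begin{align*}
\Psi(p)&:=\tfrac1{2g^2a}\big(W(p)+W(p)^*\big),&& p\in\Lambda^2,\\
\Psi(\ell)&:=i\tfrac a2\,\bar\psi_{jn}(x_\ell)\big[\underline\gamma\cdot(y_\ell-x_\ell)\big]_{ji}
\Phi_{nm}(\ell)\,\psi_{im}(y_\ell)+h.c.,&&\ell\in\Lambda^1 .
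\end{align*}
Repeated indices are summed, $\psi_{jn}(x)$ are the components of the Fermi field at $x$, and
$\bar\psi=\psi^*\gamma_0$. On the factor $L^2(G)$ of the link $\ell$, the operator
$E_{ij}(\ell)E_{ji}(\ell)$ is the nonnegative Laplacian, and $\Phi_{nm}(\ell)$ multiplies by a matrix
element of the link variable. The Wilson loop $W(p)$ multiplies by the trace of the holonomy around $p$.

Of the interaction we need only the following: each $\Psi(q)$ is a selfadjoint element of $\cB_q$, it
is even in the Fermi fields, and $\|\Psi\|:=\sup_q\|\Psi(q)\|<\infty$. Put $c:=144\|\Psi\|$. Since
$144=2\cdot4\cdot18$,
\begin{equation}
\label{count}
\sum_{q\sim R}2\,|q|\,\|\Psi(q)\|\leq c\,|R|\qquad\hbox{for all }R\in\cS .
\end{equation}

\subsection{The local time evolutions.}
\label{Loc}

For $S\in\cS$ let
\[
H_S^\loc:=\sum_{\ell\in\Lambda^1_S}H_\ell+\sum_{x\in\Lambda^0_S}H_x,\qquad
H_S:=H_S^\loc+\sum_{q\subseteq S}\Psi(q),\qquad \alpha^S_t:=\Ad\big(e^{itH_S}\big).
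\]
The first sum means its selfadjoint closure, which generates the product of the commuting unitary
groups of the summands. As a bounded perturbation of it, $H_S$ is selfadjoint on the same domain.
It acts on $\cH_S$ alone, so $e^{itH_S}\in\cB_S$, and $\alpha^S$ is a one-parameter automorphism
group of $\Amax$.

For $R\in\cS$ and $A\in\cB_R$ we write
\[
V_R:=\sum_{q\sim R}\Psi(q),\qquad A(t):=e^{itH_R^\loc}A\,e^{-itH_R^\loc}.
\]
Both operators are bounded, and neither depends on $S$.

\begin{Lemma}
\label{cocycle}
Fix $R\in\cS$. For $S\supseteq R^{(1)}$, the unitaries $\Gamma_S(t):=e^{itH_S}e^{-it(H_S-V_R)}$ satisfy
\begin{align}
\alpha^S_t(A)&=\Gamma_S(t)\,A(t)\,\Gamma_S(t)^* &&\hbox{for } A\in\cB_R,\label{conj}\\
\frac{d}{dt}\Gamma_S(t)\xi&=i\,\alpha^S_t(V_R)\,\Gamma_S(t)\xi &&\hbox{for }\xi\in\Dom H_S.\label{ode}
\end{align}
\end{Lemma}

\begin{proof}
Subtracting $V_R$ from $H_S$ removes every interaction term which touches $R$. Apart from $H_R^\loc$,
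all remaining terms act on the factor $\cH_R^c$ in \eqref{factor}. Thus
\begin{equation}
\label{split}
e^{it(H_S-V_R)}=e^{itH_R^\loc}\otimes e^{itK}
\end{equation}
with $K$ selfadjoint on $\cH_R^c$. This unitary conjugates $A$ into $A(t)$, which gives \eqref{conj}.
It also preserves $\Dom(H_S-V_R)=\Dom H_S$, so by the product rule
$\frac d{dt}\Gamma_S(t)\xi=ie^{itH_S}V_R\,e^{-it(H_S-V_R)}\xi$, which is \eqref{ode}.
\end{proof}

\subsection{Existence of the global time evolution.}
\label{Glob}

The following is Theorem~3.2 of \cite{GR}, together with a rate of convergence.

\begin{Theorem}
\label{main}
For every $A\in\Amax$ and $t\in\R$ the limit
\[
\alpha_t(A):=\lim_{S\nearrow\Z^3}\alpha^S_t(A)
\]
exists in norm, uniformly for $t$ in any interval $[-T,T]$, and $t\mapsto\alpha_t\in\Aut(\Amax)$ is a
one-parameter group. Moreover, for all $n\geq0$, $R\in\cS$, $A\in\cB_R$ and $t\in\R$,
\begin{equation}
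\label{rate}
\big\|\alpha^S_t(A)-\alpha^{S'}_t(A)\big\|\leq 2\,|R|\,\|A\|\,\frac{(c|t|)^n}{n!}
\qquad\hbox{whenever}\quad S,S'\supseteq R^{(n)} .
\end{equation}
\end{Theorem}

\begin{proof}
We prove \eqref{rate} by induction on $n$, for all $R$, $A$ and $t$ simultaneously. For $n=0$ it
holds because automorphisms are isometric. Assume it for $n$, and let $S,S'\supseteq R^{(n+1)}$.
A cell $q\sim R$ lies in $R^{(1)}$, so $q^{(n)}\subseteq R^{(n+1)}$, and the induction hypothesis
applies to $\Psi(q)\in\cB_q$. Summing over these cells and using \eqref{count}, we get
\begin{equation}
\label{step}
\big\|\alpha^S_s(V_R)-\alpha^{S'}_s(V_R)\big\|\leq c\,|R|\,\frac{(c|s|)^n}{n!},\qquad s\in\R.
\end{equation}
For unit vectors $\xi\in\Dom H_S$ and $\eta\in\Dom H_{S'}$, equation \eqref{ode} gives
\[
\frac d{ds}\big(\Gamma_{S'}(s)\eta,\,\Gamma_S(s)\xi\big)
=i\,\Big(\Gamma_{S'}(s)\eta,\,\big(\alpha^S_s(V_R)-\alpha^{S'}_s(V_R)\big)\Gamma_S(s)\xi\Big).
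\]
This is a continuous scalar function of $s$, and \eqref{step} bounds its modulus. Integrate it from
$0$ to $t$ and take the supremum over $\xi$ and $\eta$. As the two domains are dense,
\[
\big\|\Gamma_S(t)-\Gamma_{S'}(t)\big\|=\big\|\Gamma_{S'}(t)^*\Gamma_S(t)-\un\big\|
\leq|R|\,\frac{(c|t|)^{n+1}}{(n+1)!}.
\]
By \eqref{conj} we have
$\|\alpha^S_t(A)-\alpha^{S'}_t(A)\|\leq2\|A\|\,\|\Gamma_S(t)-\Gamma_{S'}(t)\|$,
and the induction is complete.

Since $(cT)^n/n!\to0$, the net $\alpha^S_t(A)$ is Cauchy, uniformly for $|t|\leq T$, for every
$A\in\bigcup_R\cB_R$. This set is dense and the $\alpha^S_t$ are isometric, so the same is true for
every $A\in\Amax$. The limit $\alpha_t$ is a *-homomorphism of $\Amax$ into itself, and
$\alpha_0={\rm id}$. Finally,
\[
\big\|\alpha^S_{t+s}(A)-\alpha_t(\alpha_s(A))\big\|
\leq\big\|\alpha^S_s(A)-\alpha_s(A)\big\|+\big\|(\alpha^S_t-\alpha_t)(\alpha_s(A))\big\|
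\longrightarrow0 .
\]
Hence $\alpha_{t+s}=\alpha_t\circ\alpha_s$, and $\alpha_t$ is an automorphism with inverse $\alpha_{-t}$.
\end{proof}

\subsection{The field algebra and continuity in time.}
\label{Cont}

The field algebra of \cite{GR} is the $\alpha$-invariant algebra
\[
\gA_\Lambda:=C^*\Big(\bigcup_{S\in\cS}\alpha_\R(\gA_S)\Big)\subset\Amax .
\]
The two continuity statements for $\alpha$ in \cite{GR} both follow from Lemma~\ref{cocycle}.

\begin{Corollary}
\label{continuity}
The map $t\mapsto\alpha_t(A)$ is norm continuous for every $A\in\gA_\Lambda$. If $G$ is nontrivial,
this fails for some $A\in\Amax$.
\end{Corollary}

\begin{proof}
Equation \eqref{ode} gives $\|\Gamma_S(t)-\un\|\leq|t|\,\|V_R\|$. Using \eqref{conj} and letting
$S\nearrow\Z^3$, we obtain
\[
\|\alpha_t(A)-A(t)\|\leq2\,|t|\,\|V_R\|\,\|A\|,\qquad A\in\cB_R.
\]
So the orbit of $A\in\cB_R$ is continuous exactly when $A(t)\to A$ in norm as $t\to0$.
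This holds for $A\in\gA_R$, because such an $A$ is compact on $\cH_R$. The elements with continuous
orbit form an $\alpha$-invariant C*-algebra, which therefore contains $\gA_\Lambda$.

For the second claim let $R$ be a link. Then $H_R^\loc$ has orthonormal eigenvectors $e_j\in\cH_R$
whose eigenvalues satisfy $0<\delta_j:=\mu_{j+1}-\mu_j\to\infty$. The partial isometry
$A:e_j\mapsto e_{j+1}$ has $\|A(\pi/\delta_j)-A\|=2$ for all $j$.
\end{proof}

\section{Gauge transformations and ground states.}
\label{Gauge}

A finitely supported map $\zeta:\Lambda^0\to G$ acts on $\cH$ by a unitary $\widehat W_\zeta$.
On $\cH_{\rm Fock}$ this is the second quantization of $f\mapsto\zeta\cdot f$, and on the link $\ell$
it sends $\varphi\in L^2(G)$ to $h\mapsto\varphi(\zeta(x_\ell)^{-1}h\,\zeta(y_\ell))$.
It is a product operator on each $\cH_S\otimes\cH_S^c$, so $\Ad\widehat W_\zeta$ preserves $\cB_S$
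and $\gA_S$. Its second factor fixes the vector $\Omega^c_S\in\cH_S^c$ formed from the Fock vacuum and
the constant functions. The terms of the Hamiltonian are gauge invariant, so $\widehat W_\zeta$ commutes
with $e^{itH_S}$. By Theorem~\ref{main}, $\Ad\widehat W_\zeta$ then commutes with $\alpha_t$, and hence
preserves $\gA_\Lambda$.

A state of $\gA_\Lambda$ is \emph{regular} if its GNS representation is nondegenerate on every $\gA_R$.
It is a \emph{ground state} if it is $\alpha$-invariant and the associated unitary group in the GNS
representation has a nonnegative generator. For completeness we derive the remaining existence result
of \cite{GR}. The method, a limit of local ground states controlled by a local energy bound, is that of
\cite{GR} and \cite{BG}.

\begin{Theorem}
The system $(\gA_\Lambda,\alpha)$ has a regular ground state which is gauge invariant.
\end{Theorem}

\begin{proof}
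On $\cH_S$, both $H_S^\loc$ and $H_S$ are bounded perturbations of the Laplacian of a compact Lie group
with finite multiplicity. So they are bounded below and have compact resolvent. Let $\lambda_S$ be the
lowest eigenvalue of $H_S$, let $P_S\in\cK(\cH_S)$ be its eigenprojection, and let $\omega_S$ be the state
with density matrix $(P_S/\Tr P_S)\otimes|\Omega^c_S\rangle\langle\Omega^c_S|$. This state is gauge invariant
and $\alpha^S$-invariant. A subnet of $(\omega_S)$ converges weak* to a gauge invariant state $\omega$ of
$\Amax$. Let $(\pi,\Omega)$ be its GNS representation and cyclic vector.

We first prove regularity. Let $h_R\geq0$ be $H_R^\loc$ minus its lowest eigenvalue, and let
$Q_{R,E}\in\gA_R$ be the spectral projection of $h_R$ for $[0,E]$. For $S\supseteq R^{(1)}$,
equation \eqref{split} gives the form inequalities
\[
E(\un-Q_{R,E})\leq h_R\leq(H_S-V_R)-\inf{\rm spec}(H_S-V_R)\leq H_S-\lambda_S+2\|V_R\|.
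\]
Thus $\omega_S(\un-Q_{R,E})\leq2\|V_R\|/E$, and the same holds for $\omega$. It follows that $\omega$
restricts to a state of $\gA_\Lambda$, and that $\pi(Q_{R,E})\Omega\to\Omega$ as $E\to\infty$, for every $R$.
Now fix $R$. Since $\cB_SQ_{S,E}\subset\gA_S$, the vectors $\pi(C)\Omega$ with $C\in\gA_S$ and
$S\supseteq R$ are dense. Such a $C$ is compact on $\cH_S$, so $Q_{R,E}C\to C$ in norm. Hence
$\pi(Q_{R,E})\to\un$ strongly. The GNS representation of $\omega|_{\gA_\Lambda}$ is a subrepresentation of
$\pi|_{\gA_\Lambda}$, so it is nondegenerate on $\gA_R$.

Next, for $A\in\gA_\Lambda$ and $B\in\Amax$ put
\[
F_S(t):=\omega_S\big(B\alpha^S_t(A)\big)=\omega_S\big(Be^{it(H_S-\lambda_S)}A\big),\qquad
F(t):=\omega\big(B\alpha_t(A)\big).
\]
The set $\{B\alpha_t(A)\mid|t|\leq T\}$ is norm compact by Corollary~\ref{continuity}, so the states
converge uniformly on it. Together with Theorem~\ref{main}, this shows that $F_S\to F$ along the subnet,
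uniformly on bounded intervals. Taking $B=\un$ gives invariance. If $f\in L^1(\R)$ and
$\int f(t)e^{it\lambda}dt=0$ for all $\lambda\geq0$, then $\int fF_S\,dt=0$ because $H_S\geq\lambda_S$.
As $|F_S|\leq\|A\|\|B\|$, we conclude that $\int fF\,dt=0$. Since $A$, $B$ and $f$ are arbitrary, the
generator has no negative spectrum.
\end{proof}

\section{Conclusions.}

The dynamics of QCD on the infinite lattice follows from the two identities of Lemma~\ref{cocycle} and
one induction. We close with two comments on the scope of this argument.
\begin{itemize}
\item[(1)]
The proof of Theorem~\ref{main} does not use the form of the free terms, only that they are selfadjoint,
even, and act on single sites or links. Up to the value of $c$, it applies unchanged to any uniformly
bounded, selfadjoint, even interaction $\Psi(q)\in\cB_q$. In particular it covers Wilson fermions.
\item[(2)]
Boundedness of the interaction is used in \eqref{count}, and unitarity of the local evolutions in
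Lemma~\ref{cocycle}. Unbounded interactions, and the irreversible dynamics of \cite{RWW}, are not covered.
\end{itemize}

\end{document}
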